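\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pn}{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Torus Knots of Sublinear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the torus knot of type $(2,n)$ has a polynomial parametrization of degree at most $(2+o(1))\,n/\log_2 n$. For the type $(p,q)$ the bound is $(2+o(1))\,q/\log_2(q/p)$ as $q/p\to\infty$. More generally, a knot with a diagram of $N$ crossings in $r$ twist regions has degree $O(N/\log(2N/r))$.
\end{abstract}
{\bf keywords:} Polynomial knots, torus knots, minimal degree, Chebyshev polynomials\\
{\bf Mathematics Subject Classification 2020:} 57K10, 14P25, 14H50

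\section{Introduction}

By a theorem of Vassiliev \cite{Va} and Shastri \cite{Sh}, each knot $K$ is the closure in ${\bf S}^3$ of a polynomial embedding $t\mapsto(x(t),y(t),z(t))$ of the real line. The least possible value of $\max(\deg x,\deg y,\deg z)$ is the {\em degree} $\deg K$. Ranjan and Shukla \cite{RS} asked how small the degrees can be for the torus knots $K_{p,q}$, $2\le p<q$. We write $K_n=K_{2,n}$.

They obtained $K_n$ in degrees $(3,2n-2,2n-1)$, and Mishra \cite{Mi} obtained $K_{p,q}$ in degrees $(2p-1,2q-1,2q)$. Koseleff and Pecker ruled out the degrees $(3,n+1,m)$ for $n>3$ \cite{KP1}, and later reached $(4,n,n+2)$ \cite{KP2}. With Brugall\'e they showed that the minimum for the lexicographic order is $(3,\frac{3n-1}2,\frac{3n+1}2)$ \cite{BKP}.

All these degrees are linear in $n$, whereas B\'ezout's theorem only forces $\deg K_n$ to grow like $\sqrt n$ (see \cite{DO}). To our knowledge it has remained open whether $\deg K_n$ grows linearly. We show that it does not.

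\pn
{\bf Theorem 1.} {\it Let $k\ge1$ be an integer and suppose that $q\ge k^2\,2^{k+1}p$. Then $K_{p,q}$ has a polynomial parametrization with
$$\deg x=2^{k+1}p,\qquad \deg y,\ \deg z\le \frac{2q}{k}+11\cdot2^kp .$$
Consequently, as $q/p\to\infty$,
$$\deg K_{p,q}\le(2+o(1))\,\frac{q}{\log_2(q/p)} .$$}

The same saving occurs in every highly twisted knot. A {\em twist box} in a diagram is a rectangle in which $p\ge2$ parallel strands, with any orientations, make $n\ne0$ half twists.

\pn
{\bf Theorem 2.} {\it There is an absolute constant $C$ with the following property. Suppose that the crossings of a diagram of a nontrivial knot $K$ all lie in disjoint twist boxes, the $i$-th having $p_i$ strands and $n_i$ half twists. Put $s=\sum p_i$ and $W=\sum p_i|n_i|$. Then
$$\deg K\le C\,\frac{W}{\log_2(2W/s)} .$$
In particular, a diagram with $N$ crossings in $r$ twist regions gives $\deg K\le 2CN/\log_2(2N/r)$.}

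\pn
Thus twist knots, and pretzel knots with a fixed number of columns, have degree $O(N/\log N)$. So do the knots obtained from any fixed knot by $N$ full twists on a fixed set of strands.

The method consists in folding space in half, repeatedly, by $x\mapsto x^2-2$. Strands that cross the crease side by side can be coiled there, and this twists them. Within a fixed degree $d$, each fold leaves room for coils half as long as before, but there are twice as many of them. So all the folds contribute equally, and there is room for about $\log_2 d$ of them.

Three ideas are borrowed. The diagrams we start from are the side views of the petal projections of Adams et al.\ \cite{Ad}, as used by Even-Zohar, Hass, Linial and Nowik \cite{EHLN}. Their linear bound on the petal number already gives $\deg K=O(N)$ by interpolation. Insko and Trapp \cite{IT} traded twist for coiling to save a constant factor in stick numbers. Christopher and Lloyd \cite{CL} gained a logarithmic factor in counting limit cycles by iterating a quadratic substitution. We also mention that Studer \cite{St} found a sublinear bound for another invariant of $K_n$, its distortion.

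Section 2 reduces knots to a convenient form and states the result from which both theorems follow. The proofs are in Section 3. We end with the resulting formulas for $K_n$.

\section{The principal result}

Diagrams are drawn in the $(x,z)$-plane and are seen from $y=+\infty$. The following name is taken from \cite{CGHS}.

\begin{definition}
A {\em stem diagram of width $a$} is an oriented knot diagram with the following properties.
\begin{itemize}
\item It meets the line $x=0$, the {\em stem}, transversally in $a$ points, none of which is a crossing.
\item It has a base point that can be joined to infinity inside the half-plane $x>0$ without meeting the diagram again.
\item Starting from the base point, one meets each crossing with $x>0$ first as an underpass, and each crossing with $x<0$ first as an overpass.
\end{itemize}
A {\em block} is a set of consecutive points of the diagram on the stem. To {\em twist it $n$ times} is to insert $n$ right-handed full twists in the strands through these points $(n\in\ZZ)$.
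\end{definition}

The width is even. We call the third property the {\em stem rule}. The half twist on $p$ strands is denoted by $\Delta_p$.

\begin{lemma}\label{half}
Suppose that a box of an oriented based diagram contains $\Delta_p^{\pm1}$, and that the stem runs across it, separating its two ends. Then the contents of the box can be replaced by a diagram of the same braid which obeys the stem rule, and in which each strand meets the stem once.
\end{lemma}

\Pf
Let the ends of the box be at $x=\pm1$. Number the strands $j=1,\ldots,p$ in the order of travel. We may assume that strand $j$ has $z=\sigma_j$ at $x=1$ and $z=-\sigma_j$ at $x=-1$. For a small $\kappa>0$, replace it by
$$\begin{pmatrix}y\\ z\end{pmatrix}=
\begin{pmatrix}x&0\\ \pm\kappa(1-x^2)&x\end{pmatrix}
\begin{pmatrix}j\\ \sigma_j\end{pmatrix},\qquad -1\le x\le 1 .$$
These strands are disjoint, they do not cross on the stem, and the heights $y=jx$ give the stem rule.

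The braid is unchanged if the entry $0$ is replaced by $\mp\delta(1-x^2)$ with $\delta>0$ small. The matrices then form a path from $-I$ to $I$ in $GL_2^+(\RR)$. Their first column makes half a turn, in a sense that we choose with the sign $\pm$. As they are invertible, we may move $(j,\sigma_j)$ linearly to $(0,\sigma_j)$, which keeps the ends of the diagram fixed. So the braid is the required half twist.
\EPf

\begin{lemma}\label{torus}
The knot $K_{p,q}$ is obtained from a stem diagram of width $2p$ by twisting each of two disjoint blocks $\lceil\frac12\lfloor q/p\rfloor\rceil$ times.
\end{lemma}

\Pf
Write $q=mp+e$ with $0<e<p$. In the braid $(\sigma_1\cdots\sigma_{p-1})^e$, a group of $e$ strands makes a full twist and crosses the group of the other strands. In $\Delta_p$ the two groups cross and each makes a half twist. Hence $K_{p,q}$ is the closure of $\Delta_p^{2m+1}\beta$, where $\beta$ consists of $\Delta_{p-e}^{-1}$ and $\Delta_e$ side by side.

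Now $2m+1=4\lceil m/2\rceil\pm1$. Draw the closure of $\Delta_p^{\pm1}\beta$ along $p$ concentric circles centred on the stem, with $\Delta_p^{\pm1}$ at the top, $\beta$ at the bottom and the base point on the outer circle. Apply lemma \ref{half} to the three half twists. The blocks are the $p$ upper and the $p$ lower points of the stem. We conclude because $\Delta_p^2$ is central.
\EPf

\begin{lemma}\label{boxes}
A knot as in Theorem 2 is obtained from a stem diagram of width at most $6s$ by twisting disjoint blocks, each at most $\max|n_i|$ times in absolute value.
\end{lemma}

\Pf
Remove full twists until each box contains at most one half twist. The boxes are the vertices of a connected plane graph with $s$ edges. Take discs $U_i$ slightly larger than the boxes, and join them by thin bands along a spanning tree. We get a disc $U$ whose boundary meets the diagram at most $2s$ times.

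Let $H_i\subset U_i$ be a small disc around one half of the $i$-th box. Its boundary cuts the $p_i$ strands once inside the box and once outside. Join $H_i$ to $\partial U$ by a thin channel in $U_i$ that avoids the box. Going the shorter way round the box, the channel crosses at most $p_i$ arcs. Remove the $H_i$ and the channels from $U$. The new boundary is a simple closed curve which runs across each box and meets the diagram at most $2s+4s$ times.

Let $P$ be one of these intersection points outside the boxes. Regard the diagram as drawn on the sphere, send a point of the curve close to $P$ to infinity, and straighten the curve into the stem. Put the base point next to $P$, on the side $x>0$. Lemma \ref{half} now produces a stem diagram. Each box gives a block, and twisting these blocks restores the twists that were removed.
\EPf

We can now state the principal result.

\pn
{\bf Proposition.} {\it Let $\tau_0,\ldots,\tau_{k-1}$ be nonzero integers such that $2^j|\tau_j|\le D$ for all $j$. Let $K$ be obtained from a stem diagram of width $a$ by twisting disjoint blocks $I_1,I_2,\ldots$, the block $I_i$ being twisted
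$$\sum_{j=0}^{k-1}e_{ij}\tau_j\quad\mbox{times, with integers}\quad 0\le e_{ij}\le2^j .$$
Then $K$ has a polynomial parametrization with
$$\deg x=2^ka,\qquad \deg y,\ \deg z\le a\,(2D+3\cdot2^k).$$}

A block may thus be twisted as many as $kD$ times, although the main term $2aD$ of the degree does not involve $k$.

\section{Proof of the main results}

\subsection{Chebyshev polynomials and rows}

We use the monic Chebyshev polynomials, $T_n(2\cos\theta)=2\cos n\theta$. Thus $T_2(t)=t^2-2$ and $T_{2n}=T_n\circ T_2$. Let $E_j$ be the set of roots of $T_{2^j}$. It consists of $2^j$ points of $(-2,2)$ and is symmetric about $0$. The $E_j$ are pairwise disjoint, $E_0=\{0\}$, and $T_2(E_j)=E_{j-1}$ for $j\ge1$.

Call a polynomial embedding $\gamma=(x,y,z)$ {\em admissible} if $x$ has even degree and positive leading coefficient, and if for all large $X$ the two points of $\gamma$ in the plane $x=X$ have different $y$-coordinates. Cut $\gamma$ at such a plane and join these two points by a segment. For large $X$ the closed curve $\gamma_X$ so obtained has the knot type of $\gamma$. Indeed the discarded part consists of two arcs on which $x$ is monotonic, and they are straightened by applying a similarity in each plane $x=\mbox{const}$.

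\begin{definition}
A {\em level} of $\gamma$ is a regular value $c$ of $x(t)$. A {\em row} of this level is the set of points of $\gamma$ on a line $\{x=c,\ z=h\}$, when this set is not empty. Its {\em disc} is a thin neighbourhood, in the plane $x=c$, of the segment that it spans.

Let $S$ be a finite set of levels and $\nu:S\to\ZZ$. We denote by $\gamma[\nu]$ the knot type obtained by inserting $\nu(c)$ right-handed full twists along the disc of every row of level $c$, for all $c\in S$.
\end{definition}

The discs are pairwise disjoint, and a row with one point has no effect. The type $\gamma[\nu]$ depends only on the isotopy class of the curve together with its discs.

The Proposition rests on two lemmas, whose proofs are postponed to paragraph \ref{AB}. The first one turns the twists prescribed at the level $0$ into actual twists of a polynomial curve.

\pn
{\bf Lemma A.} {\it Let $\gamma=(x,y,z)$ be admissible, and let $S=-S$ be a finite set of levels containing $0$. Let $\nu:S\to\ZZ$ be an even function with $\nu(0)=\tau\ne0$. Define $\nu^*(c^2-2)=\nu(c)$ for $c\in S\setminus\{0\}$. Then there is an admissible $\gamma^*=(x^2-2,y^*,z^*)$ such that $\gamma^*[\nu^*]=\gamma[\nu]$ and
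\begin{eqnarray*}
\deg y^*&\le&\max\bigl(\deg y+\deg x,\ (2|\tau|+3)\deg x\bigr),\\
\deg z^*&\le&\max\bigl(\deg z,\ |S|\deg x,\ (2|\tau|+3)\deg x\bigr).
\end{eqnarray*}}

\pn
{\bf Lemma B.} {\it Consider a stem diagram of width $a$ with disjoint blocks $I_i$, a finite set $S\subset(-2,2)$, and subsets $S_i\subset S$. There is an admissible $\gamma$ with
$$x=2T_a(t),\qquad y=t\,(x+2),\qquad \deg z<a\,(|S|+1),$$
such that for every $\nu:S\to\ZZ$, the knot $\gamma[\nu]$ is obtained from the diagram by twisting each block $I_i$ exactly $\sum_{c\in S_i}\nu(c)$ times.}

\subsection{Proof of the theorems}

{\bf Proof of the Proposition.}
Let $S=E_0\cup\cdots\cup E_{k-1}$, and let $\nu=\tau_j$ on $E_j$. Choose $S_i$ with exactly $e_{ij}$ points in $E_j$. Lemma B gives a curve $\gamma$ with $\gamma[\nu]=K$, $\deg y=a+1$ and $\deg z<2^ka$.

We apply lemma A $k$ times. After $j$ applications, the first coordinate has degree $2^ja$, the set of levels is $E_0\cup\cdots\cup E_{k-1-j}$, and the twisting function equals $\tau_{j+l}$ on $E_l$. So for $j<k$ the lemma applies again, with $\tau=\tau_j$. After $k$ applications no level is left, and the curve itself has type $K$.

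At each step we have
$$|S|\deg x<2^ka,\qquad (2|\tau_j|+3)\,2^ja\le a\,(2D+3\cdot2^{k-1}).$$
The terms $\deg x$ that are added to $\deg y$ have a sum smaller than $2^ka$. The bound follows.
\EPf

\pn
{\bf Proof of Theorem 1.}
Put $n=\lceil\frac12\lfloor q/p\rfloor\rceil$, so that $k^22^k\le n\le (q+p)/(2p)$. Let $D$ be the least multiple of $2^k$ with $kD\ge n$. Then $D<n/k+2^k$, and therefore
$$(k-1)D<n-\frac nk+(k-1)2^k\le n .$$
Take $\tau_0=n-(k-1)D$, which lies between $1$ and $D$, and $\tau_j=D/2^j$ for $1\le j<k$. Then $n=\sum_j2^j\tau_j$. By lemma \ref{torus} and the Proposition with $a=2p$, we get $\deg x=2^{k+1}p$ and
$$\deg y,\ \deg z\le 2p\Bigl(\frac{2n}k+5\cdot2^k\Bigr)\le\frac{2q}k+11\cdot2^kp .$$
Finally let $\lambda=\log_2(q/p)$ be large, and take $k=\lfloor\lambda-3\log_2\lambda\rfloor$. Then $2^kp\le q/\lambda^3$. So the hypothesis holds, and the three degrees are at most $(2+o(1))\,q/\lambda$.
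\EPf

\pn
{\bf Proof of Theorem 2.}
Put $\ell=\lceil W/s\rceil$. Cut the $i$-th box into $\lceil|n_i|/\ell\rceil$ boxes with at most $\ell$ half twists each. The total number of strands of the boxes becomes at most $s+W/\ell\le2s$. By lemma \ref{boxes}, $K$ comes from a stem diagram of width $a\le12s$ by twisting each block at most $\ell$ times in absolute value.

Let $k\ge2$ be the least integer with $\lfloor k/2\rfloor2^{k-1}\ge\ell$. Then $2^k=O(\ell/\log_2(2\ell))$. Take
$$\tau_j=(-2)^{k-1-j},\qquad D=2^{k-1}.$$
List these numbers by increasing absolute value, $\tau_j$ being repeated $2^j$ times. The absolute value of each term is at most $1$ plus the sum of the absolute values of the earlier ones. By induction, the sums of the sublists fill an interval of integers. Its ends are the sum of the negative terms and the sum of the positive terms, so it contains $[-\ell,\ell]\cap\ZZ$.

The Proposition therefore applies. Since $W/s\le\ell\le 2W/s$, it gives
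$$\deg K\le4a\cdot2^k=O\Bigl(\frac{s\,\ell}{\log_2(2\ell)}\Bigr)=O\Bigl(\frac{W}{\log_2(2W/s)}\Bigr).$$
For twist regions we have $s=2r$ and $W=2N$.
\EPf

\subsection{Proof of lemmas A and B}\label{AB}

We first show that a fold without coils does not change a knot.

\begin{lemma}[Flat fold]\label{flat}
Let $\Sigma\subset\{(v,y,z):y>0\}$ be the union of a closed knot and of finitely many closed discs disjoint from the plane $v=0$. Suppose that the knot meets this plane transversally, at points with distinct $z$-coordinates. Then $F(v,y,z)=(v^2,vy,z)$ embeds $\Sigma$, and $F(\Sigma)$ is isotopic to $\Sigma$.
\end{lemma}

\Pf
The map $F$ is an embedding of $\{y>0,\ v\ne0\}$. It separates the points of the knot with $v=0$, and at these points $vy$ has a nonzero derivative along the knot. So $F$ embeds $\Sigma$.

For $0<\sigma\le1$, let $F_\sigma(v,y,z)=(v^2-\sigma y^2,vy,z)$. Its Jacobian $2v^2+2\sigma y^2$ is positive on the half-space $y>0$. It is injective there, since it determines $(v+i\sqrt\sigma\,y)^2$. So $F_1$ is an orientation preserving embedding of the half-space, and is isotopic to the inclusion. The $F_\sigma(\Sigma)$ join $F_1(\Sigma)$ to $F(\Sigma)$.
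\EPf

\pn
{\bf Proof of lemma A.}
Put $m=|\tau|+1$ and $\alpha=\pi\tau/m$, so that $0<|\alpha|<\pi$. The polynomial
$$g(u)=(u^2+e^{i\alpha})^m$$
has no real root. On the real line, $|g|$ has a minimum $\mu>0$, and $g=|g|e^{i\psi}$ where $\psi$ is smooth and even, $\psi(0)=\pi\tau$ and $\psi(\pm\infty)=0$. Fix $A$ such that $|\psi(u)|\le\pi/3$ for $|u|\ge A/2$.

Fix a large $X$, greater than $|\min x|$ and $\max S$. Let $Y$ bound $|y|$ on $\gamma_X$ and on the discs of the levels in $S$. Let $L$ bound $|dz/dx|$ on $\gamma$ near the plane $x=0$. Fix $M$ such that
\begin{equation}\label{M}
M\mu>2\,(Y+L+1).
\end{equation}
By interpolation there is a real polynomial $Z(t)$, of degree less than $|S|\deg x$, which vanishes whenever $x(t)\in S\setminus\{0\}$ and takes distinct values at the real roots of $x$. We define
\begin{equation}\label{fold}
y^*+iz^*=xy+i\,(z+\eta Z)+M\,x\,g(x/\eps),
\end{equation}
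where $\eps>0$ is small, and then $\eta>0$ is small compared with $\eps$. The degrees are as stated.

Let $\Gamma$ be the closed curve $(x,y,z+\eta Z)_X$. It is a small perturbation of $\gamma_X$. It passes through the same discs at the level $0$, and through the same points at the other levels of $S$. Let $\Sigma$ be the union of $\Gamma$ and of the discs of the levels in $S\setminus\{0\}$. We write $v$ for the first coordinate before folding, and we ignore the translation by $-2$. Then $\gamma^*$, cut and closed, is $\Phi(\Gamma)$, where
$$\Phi(v,y,z)=\bigl(v^2,\ vy+iz+Mv\,g(v/\eps)\bigr)\in\RR\times\mathbb{C}.$$
Beyond the cut, the difference between the $y$-coordinates of the two ends is multiplied by $v$. So $\gamma^*$ is admissible as soon as $\Phi$ embeds $\Gamma$.

Let $c\in S\setminus\{0\}$. On the planes $v=\pm c$ the map $\Phi$ is affine. It preserves the direction of the $y$-axis, and it adds $\pm Mc\,{\rm Im}\,g(c/\eps)$ to $z$. This shift tends to infinity as $\eps\to0$, because ${\rm Im}\,g$ has degree $2m-2\ge2$. Hence the rows of $\gamma^*$ at the level $c^2-2$, and their discs, are exactly the images of those of $\gamma$ at the levels $\pm c$.

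It remains to prove that $\Phi$ embeds $\Sigma$, and that $\Phi(\Sigma)$ is isotopic to $\Sigma$ with $\tau$ full twists inserted along each disc of level $0$.

\pn
$\rhd$ {\bf Step 1. Away from the crease.}
Let $\chi:\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-A/2,A/2]$ and supported in $(-A,A)$. Put $\varphi(v)=(\chi\psi)(v/\eps)$ and $G(v)=M|g(v/\eps)|$. For $0\le\sigma\le1$ let
$$\Phi_\sigma(v,y,z)=\bigl(v^2,\ vy+iz+v\,G(v)\,e^{i\theta}\bigr),\qquad\theta=(1-\sigma)\,\psi(v/\eps)+\sigma\,\varphi(v).$$
Then $\Phi_0=\Phi$, and $\Phi_\sigma$ does not depend on $\sigma$ where $|v|\le A\eps/2$.

Where $|v|\ge A\eps/2$ we have $\cos\theta\ge1/2$. By (\ref{M}), the real part $v\,(y+G\cos\theta)$ has the sign of $v$ on this part of $\Sigma$. So points with opposite values of $v$ have distinct images, and $\Phi_\sigma$ embeds this part. Points with different values of $|v|$ always have distinct images. Consequently, if $\Phi_1$ embeds $\Sigma$, then so do all the $\Phi_\sigma$, and $\Phi(\Sigma)$ is isotopic to $\Phi_1(\Sigma)$.

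\pn
$\rhd$ {\bf Step 2. Uncoiling.}
In the slab $|v|\le A\eps$, the set $\Sigma$ consists of arcs which are graphs over $v$. On the arcs that come from the row $\{x=0,\ z=h\}$ we write $z=h+\zeta$, so that
\begin{equation}\label{zeta}
|\zeta|\le L|v|+O(\eta).
\end{equation}
Their images under $\Phi_1$ lie within $O(\eps)$ of the line $\RR\times\{ih\}$. The different rows are thus contained in disjoint cylinders, whose radius does not depend on $\eps$.

In each cylinder, rotate the cross-section of abscissa $v^2\le(A\eps)^2$ about its centre, through an angle going from $0$ to $-\varphi(v)$. We damp this rotation near the side of the cylinder and at negative abscissas, where $\Phi_1(\Sigma)$ has no point. Since $\varphi$ vanishes near $\pm A\eps$, we get an isotopy of space. At its end, the complex coordinate on the arcs of the row is
\begin{equation}\label{end}
ih+vG+e^{-i\varphi}(vy+i\zeta)=v\,(\tilde y+G)+i\,(h+\tilde\zeta),
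\end{equation}
where
$$\begin{pmatrix}\tilde y\\ \tilde\zeta\end{pmatrix}=B(v)\begin{pmatrix}y\\ \zeta\end{pmatrix},\qquad
B(v)=\begin{pmatrix}\cos\varphi& v^{-1}\sin\varphi\\ -v\sin\varphi&\cos\varphi\end{pmatrix}.$$
As $\varphi$ is even and $\varphi(0)=\pi\tau$, the matrix $B(v)$ is smooth at $0$, with $B(0)=\pm I$. Moreover $v^{-1}\sin\varphi=O(1/\eps)$. By (\ref{zeta}) we obtain
\begin{equation}\label{bound}
|\tilde y|\le Y+L+O(\eta/\eps)\le Y+L+1,\qquad\tilde\zeta=O(\eps).
\end{equation}

\pn
$\rhd$ {\bf Step 3. Counting the twists.}
Let $\tilde\Sigma$ be obtained from $\Sigma$ by replacing $(y,\zeta)$ with $(\tilde y,\tilde\zeta)$ on all these arcs. By (\ref{bound}), different rows stay in disjoint slabs around the planes $z=h$. Within its slab, the braid formed by a row is acted on by the loop $B:[-A\eps,A\eps]\to SL_2(\RR)$, which is based at $I$.

We follow the first column $(\cos\varphi,-v\sin\varphi)$ of $B$. For $v<0$ it turns like $e^{i\varphi}$, while $\varphi$ goes from $0$ to $\pi\tau$. For $v>0$ it turns like $e^{-i\varphi}$, while $\varphi$ returns to $0$. The two contributions add up to $2\pi\tau$, so the loop is homotopic to $\tau$ full rotations. Hence $\tilde\Sigma$ is $\Sigma$ with $\tau$ right-handed full twists in each row of level $0$.

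Finally, apply to $\tilde\Sigma$ the shear $y\mapsto y+G(v)$. By (\ref{M}) and (\ref{bound}), the result $\hat\Sigma$ lies in the half-space $y>0$. Its points with $v=0$ have the distinct $z$-coordinates $h\pm\eta Z$. By (\ref{end}), the isotopy of Step 2 carries $\Phi_1(\Sigma)$ point by point onto $F(\hat\Sigma)$. Lemma \ref{flat} shows that $\Phi_1$ embeds $\Sigma$ and that $\Phi_1(\Sigma)$ is isotopic to $\tilde\Sigma$.
\EPf

\pn
{\bf Proof of lemma B.}
Translate the stem to $x=-2$. The polynomial $x=2T_a$ has the critical values $\pm4$, so $x+2$ has $a$ simple roots $t_1<\cdots<t_a$. Take $X$ large, and let $J$ be the interval on which $x\le X$.

Cut the diagram at its base point and pull the two ends to the line $x=X$. Parametrize the resulting arc by $(x_0(t),z_0(t))$, $t\in J$, in such a way that it meets the stem at the times $t_l$. Put $h_l=z_0(t_l)$. Consider the curves
$$\bigl(\xi(t),\ t\,(\xi(t)+2),\ \omega(t)\bigr),\qquad t\in J,$$
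where $\xi$ is a convex combination of $x_0$ and $x$, and $\omega$ is a smooth function with $\omega(t_l)=h_l$.

All these curves are embedded. Indeed $\xi+2$ vanishes only at the $t_l$, and simply. Elsewhere the first two coordinates determine $t$ as a smooth function, and the $h_l$ are distinct. We close each curve by a segment in the plane $x=X$. Since the pairs $(\xi,\omega)$ form a convex set, the knots obtained are isotopic, by isotopies which fix their points in the plane $x=-2$. By the stem rule, the pair $(x_0,z_0)$ gives the original diagram.

From now on $\xi=x$. Over $-3\le x\le3$ the curve consists of $a$ monotonic arcs, the $l$-th containing $t_l$. Let $H_i$ be the interval spanned by the $h_l$ of the block $I_i$, and pick $b_i\in H_i$. We choose $\omega$ as follows.
\begin{itemize}
\item If the $l$-th arc belongs to no block, $\omega=h_l$ on it.
\item If it belongs to $I_i$, then $\omega$ has values in $H_i$ on it. It equals $b_i$ at the levels of $S_i$, and $h_l$ at the level $-2$ and at the other levels of $S$.
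\end{itemize}
The rows of a level $c\in S$ are then the blocks $I_i$ for which $c\in S_i$, together with single points. The arcs of $I_i$ form a braid, and they are alone in a small neighbourhood of the region $\{|x|\le3,\ z\in H_i\}$ of the slab $|x|\le 3$. As full twists are central, all those inserted in this braid can be moved to the stem.

Let $z$ be the Lagrange polynomial which agrees with $\omega$ at the $a(|S|+1)$ parameters where $x\in S\cup\{-2\}$. The linear homotopy from $\omega$ to $z$ fixes the points of the curve at all these levels, so it preserves the twisted knot type. The curve $(x,t(x+2),z)$ is clearly admissible.
\EPf

\section{Parametrized models of $K_n$}

Let $D$ be a multiple of $2^{k-1}$ and $n=4kD+1$. In this case the proofs give the following formulas. We start from
$$x_0=2T_4(t),\qquad y_0=t\,(x_0+2).$$
The interpolation polynomial $z_0$ takes the values $2,-1,1,-2$ at the four roots of $x_0=-2$, in increasing order. It takes the values $1,-1,1,-1$ at the four roots of $x_0=c$, for each $c\in E_0\cup\cdots\cup E_{k-1}$. With $\tau_j=D/2^j$, we then put
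\begin{eqnarray*}
x_{j+1}&=&x_j^2-2,\\
y_{j+1}+iz_{j+1}&=&x_jy_j+i\,(z_j+\eta_jZ_j)+M_j\,x_j\Bigl(\frac{x_j^2}{\eps_j^2}+e^{i\pi\tau_j/(\tau_j+1)}\Bigr)^{\tau_j+1},
\end{eqnarray*}
where $Z_j$, $M_j$, $\eps_j$ and $\eta_j$ are chosen as in (\ref{fold}). The curve $(x_k,y_k,z_k)$ is a knot $K_n$, and its degree is at most $8D+12\cdot2^k$. The table compares some values of this bound with the degree $n+2$ of \cite{KP2}.

\begin{center}
\begin{tabular}{r|r|r|r|r}
$k$&$D$&$\deg x$&bound for $\deg y$, $\deg z$&$n+2$\\ \hline
$3$&$2^{10}$&$32$&$8\,288$&$12\,291$\\
$6$&$2^{14}$&$256$&$131\,840$&$393\,219$\\
$10$&$2^{20}$&$4\,096$&$8\,400\,896$&$41\,943\,043$
\end{tabular}
\end{center}

The growth of $\deg x$ cannot be avoided. By B\'ezout's theorem, a plane projection of degrees $(a,b)$ has at most $(a-1)(b-1)/2$ crossings. So in any sublinear family of parametrizations of $K_n$, the three degrees all tend to infinity. This is why the lexicographic order does not detect the phenomenon.

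\section*{Conclusion}

The degree of the torus knots $K_n$, and of all highly twisted knots, is sublinear in the amount of twisting. In particular no linear function of the crossing number bounds the degree from below, even for two-bridge knots.

The order of magnitude in Theorem 2 is optimal when $W/s$ is bounded. For instance, a connected sum of $r$ trefoils has bridge number $r+1$, hence degree at least $2r+1$. We have not proved a matching lower bound when $W/s\to\infty$, and we leave open whether $n/\log n$ is the exact order of $\deg K_n$.

\end{document}
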